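# An almost linear bound for the UMD constant of symmetric operator spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Sukochev proved that $E(\mathcal M,\tau)$ is UMD whenever the symmetric space $E$ is UMD. We prove that its UMD constant is at most $C\beta\log^{3/2}(e\beta)$, where $\beta$ is the UMD constant of $E$ and $C$ is absolute. This is optimal up to the logarithmic factor. The same bound holds for the Hilbert transform with values in $E(\mathcal M,\tau)$.

## 1. Introduction

For a Banach space $X$ and $1<u<\infty$, let $\beta_{u,X}$ be the least constant in
$$\Big\|\sum_t\varepsilon_td_t\Big\|_{L^u(X)}\le\beta_{u,X}\Big\|\sum_td_t\Big\|_{L^u(X)},$$
over all finite martingale difference sequences and all signs. Let $\hbar_{u,X}$ be the norm of the Hilbert transform $H$ on $L^u(\mathbb R;X)$.

Let $E$ be a symmetric Banach function space on a measure space $\Sigma$, in one of two settings.

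- **Continuous case.** $\Sigma$ is $(0,\infty)$ or $(0,1)$, and $\mathcal M$ is any von Neumann algebra with a faithful normal semifinite trace satisfying $\tau(1)\le|\Sigma|$.
- **Discrete case.** $\Sigma$ is $\mathbb N$ or $\{1,\dots,n\}$, and $\mathcal M=B(\ell^2(\Sigma))$ has the usual trace. We identify the point $k$ with $[k-1,k)$.

The space $E(\mathcal M)$ has the norm $\|x\|=\|\mu(x)\|_E$, where $\mu(x)$ is the singular value function.

### Previous results

The spaces $L^p(\mathcal M)$, $1<p<\infty$, are UMD by [B] and [BGM]. Randrianantoanina [R] found the optimal order of their UMD constants.

For general $E$, the best result I know is the theorem of Huang and Sukochev [HS], which solves [PX, Problem 7.8]: if $E$ is UMD, then $\beta_{u,E(\mathcal M)}\le C_{E,u}$, uniformly in $\mathcal M$.

Their constant contains three factors: a Hardy-type constant built from the type and cotype of $E$, a Köthe–Bochner constant, and the UMD constants of auxiliary noncommutative Lebesgue spaces. For $E=L^p$, $u=2$ and $p\to\infty$, each factor has order at least $p$, whereas $\beta_{2,E}\asymp p$. So their bound is at least cubic in $\beta_{2,E}$ on these examples.

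### The new result

**Theorem 1.** *There is an absolute constant $C$ such that, for every UMD symmetric space $E$, every $(\mathcal M,\tau)$ as above and every $1<u<\infty$,*
$$\beta_{u,E(\mathcal M)}+\hbar_{u,E(\mathcal M)}\le C\,\beta_{u,E}\log^{3/2}(e\beta_{u,E}).$$

For $\mathcal M=L^\infty(\Sigma)$, and in the discrete case, $E(\mathcal M)$ contains $E$ isometrically. Hence
$$\beta_{u,E}\le\sup_{\mathcal M}\beta_{u,E(\mathcal M)}\le C\beta_{u,E}\log^{3/2}(e\beta_{u,E}),$$
and the exponent $1$ is optimal. I do not know whether the logarithm can be removed. In particular, the UMD constant of any unitarily invariant matrix norm is determined by the diagonal matrices up to this factor, independently of the dimension.

The Hilbert transform estimate is not a formal consequence of the UMD estimate. For general Banach spaces, the bound $\hbar_{u,X}\le2\beta_{u,X}^2$ has the sharp exponent, by Lorist and van Neerven [LN].

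Along the way we bound the dyadic lattice maximal operator on any UMD Banach function space by $C\beta\log^{1/2}(e\beta)$ (Proposition 3). The earlier bounds I know are at least quadratic in $\beta$; see [KLW, §2.4].

The proof borrows from [HS] the decomposition of an operator into spectral layers, but does not use their theorem. It has three new ingredients:

- scalar inequalities comparing maximal and square functions with logarithmic loss (§3);
- a sparse bound in $L^q(\mathcal M)$ in which $q$ multiplies only a maximal function (§4);
- a decay estimate across scales that compensates for this factor $q$ (§5).

## 2. Preliminaries

The letters $C,c$ denote positive absolute constants. We use the following known facts.

**(A)** UMD spaces are reflexive, $\beta_{u',X^*}=\beta_{u,X}$, and $\beta_{u,X}$ can be computed using Paley–Walsh martingales [HNVW, Chapter 4].

**(B)** If $E$ is a reflexive Banach function space, then $E^*$ is the Köthe dual $E'$, we have $E''=E$, and both norms are order continuous. If $E$ is also symmetric, averaging over disjoint sets of finite measure is contractive on $E$ and $E'$. Moreover, $E(\mathcal M)^*=E'(\mathcal M)$ isometrically under the trace pairing [DDP].

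Call a self-adjoint operator *simple* if it has finite spectrum and support of finite trace. By order continuity, simple operators are dense in the self-adjoint parts of $E(\mathcal M)$ and $E'(\mathcal M)$.

**(C)** $\beta_{r,L^r(\mathcal M)}\le Cr$ for $r\ge2$ [R, §4].

**(D)** Define $U_{\mathbb R}$ on Haar functions by $\mathsf h_{I_+}\mapsto\mathsf h_{I_-}$ and $\mathsf h_{I_-}\mapsto-\mathsf h_{I_+}$, where $I_\pm$ are the halves of a dyadic interval $I$. Domelevo and Petermichl [DP] proved that
$$c\|U_{\mathbb R}\|_{L^u(\mathbb R;X)}\le\hbar_{u,X}\le\|U_{\mathbb R}\|_{L^u(\mathbb R;X)};$$
see also [LN, §1.2]. This fact is needed only for the Hilbert transform part of Theorem 1.

### Martingales

Let $\Omega=\Omega_N=\{-1,1\}^N$, with the uniform measure and the coordinate filtration $(\mathcal F_t)_{t=0}^N$. Write $f_t=\mathbb E_tf$ and $d_tf=f_t-f_{t-1}$. For scalar or lattice-valued $f$, put
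$$Mf=\max_t|f_t|,\qquad Sf=\Big(|f_0|^2+\sum_t|d_tf|^2\Big)^{1/2}.$$
Note that $|d_tf|$ is $\mathcal F_{t-1}$-measurable. If $y$ is vector-valued and $\|y\|\le b$ pointwise, then
$$\|y_t\|\le b_t\le2b_{t-1},\qquad\|d_ty\|\le b_{t-1}.\tag{1}$$

Stopping times may equal $\infty$. Sums over stopping times include only the finite ones. A sequence $(\sigma_k)$ with $\sigma_0=0$, strictly increasing while finite, is *sparse* if
$$\mathbb P(\sigma_{k+1}<\infty\mid\mathcal F_{\sigma_k})\le\tfrac12\quad\text{on }\{\sigma_k<\infty\}.$$
For scalar $f,g\ge0$, put $\Pi(f,g)=\mathbb E\max_tf_tg_t$. Every sparse sequence satisfies
$$\mathbb E\Big[f\sum_kg_{\sigma_k}\Big]=\mathbb E\sum_kf_{\sigma_k}g_{\sigma_k}\le2\mathbb E\sum_kf_{\sigma_k}g_{\sigma_k}1_{\{\sigma_{k+1}=\infty\}}\le2\Pi(f,g).\tag{2}$$

### Test operators

A *test operator* on $\Omega_N$ is either a martingale transform $Ty=\sum_{t\ge1}\varepsilon_td_ty$ with deterministic signs, or the operator
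$$Uy(\omega)=-\sum_{t\ge2}\omega_{t-1}\,d_ty(\omega^{(t-1)}).$$
Here $\omega^{(t-1)}$ is $\omega$ with coordinate $t-1$ flipped. A test operator has a real kernel, is symmetric or antisymmetric, and satisfies $\mathbb ETy=0$.

Identify $\Omega_N$ with the dyadic intervals of length $2^{-N}$ in $[0,1)$. Then $Uy=U_{\mathbb R}(y-y_1)$. Conversely, on any finite Haar sum, $U_{\mathbb R}$ becomes $U$ after rescaling a large interval $[-2^n,2^n)$ to $[0,1)$. By (A) and (D), it therefore suffices to prove the bound of Theorem 1 for the norm of every test operator on $L^u(\Omega;E(\mathcal M))$.

There is an absolute $C_0$ such that all test operators satisfy
$$\|T\|_{L^r(\Omega;L^r(\mathcal M))}\le C_0r\qquad(r\ge2).\tag{3}$$
For martingale transforms this is (C). For $U$ it follows from (D) and the classical bound $\hbar_r:=\hbar_{r,L^r(\mathcal M)}\le2r$. To recall the latter, Cotlar's identity
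$$(Hf)^*Hf=f^*f+H\big(f^*Hf+(Hf)^*f\big)$$
gives $\hbar_{2r}\le2\hbar_r+1$. One starts from $\hbar_2=1$ and interpolates.

## 3. Maximal functions and square functions

**Lemma 2.** *For scalar $f,g\ge0$ on $\Omega$, $K\ge1$ and $0<\delta\le1/3$,*
$$\Pi(f,g)\le8\log K\;\mathbb E[fMg+gMf]+32K^{-1}\mathbb E[Mf\,Mg],\tag{4}$$
$$\mathbb E[gMf]\le4\delta^{-1}\mathbb E[gSf]+C\delta^2\,\Pi(f,g).\tag{5}$$

*Proof.* By continuity, assume $f,g>0$.

*Proof of (4).* Call $t$ a record time for $g$ if $\lfloor\log_2g_t\rfloor>\lfloor\log_2g_s\rfloor$ for all $s<t$. The sum of $g_t$ over these times is at most $4Mg$. Let $0=\sigma_0<\sigma_1<\cdots$ list the times that are records for $f$ or for $g$.

Suppose $\sigma=\sigma_k$ is a record for $g$. For $\sigma\le t<\sigma_{k+1}$ we have $g_t\le2g_\sigma$ and $f_t\le\phi:=2\max_{s\le\sigma}f_s$. Doob's weak inequality gives
$$\mathbb E_\sigma\max_{\sigma\le t<\sigma_{k+1}}f_t\le\int_0^\phi\min(1,f_\sigma/\lambda)\,d\lambda=f_\sigma\Big(1+\log\frac\phi{f_\sigma}\Big)\le f_\sigma\log K+\frac\phi K.$$
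The last expression is at most $\mathbb E_\sigma[f\log K+2Mf/K]$. So the intervals starting at records for $g$ contribute at most $8\mathbb E[Mg\,(f\log K+2Mf/K)]$ to $\Pi(f,g)$. Adding the symmetric estimate proves (4).

*Proof of (5).* We first show that
$$G:=\mathbb E\sum_tf_{t-1}\frac{(d_tg)^2}{g_{t-1}}\le C\,\Pi(f,g).\tag{6}$$
Now let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first $t>\sigma_k$ with $f_t>4f_{\sigma_k}$ or $g_t>4g_{\sigma_k}$. This sequence is sparse by Doob's inequality.

The inequality $(1+s)\log(1+s)+(1-s)\log(1-s)\ge s^2$ yields
$$(d_tg)^2/g_{t-1}\le2\mathbb E_{t-1}[g_t\log g_t-g_{t-1}\log g_{t-1}].$$
For $\sigma=\sigma_k<\infty$ and $\sigma'=\sigma_{k+1}\wedge N$, we have $g_{\sigma'}\le8g_\sigma$. Therefore
$$\mathbb E_\sigma\sum_{\sigma<t\le\sigma'}f_{t-1}\frac{(d_tg)^2}{g_{t-1}}\le8f_\sigma\mathbb E_\sigma\Big[g_{\sigma'}\log\frac{g_{\sigma'}}{g_\sigma}\Big]\le(8\log8)f_\sigma g_\sigma.$$
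Together with (2), this proves (6).

Next we use a good-$\lambda$ argument in the manner of Burkholder and Gundy. Fix $\lambda>0$. Let $A_\lambda=\{Mf>2\lambda,\ Sf\le\delta\lambda\}$, and define the predictable sequence
$$v_t=1\big\{f_{t-1}>\lambda,\ \max_{s<t}f_s\le2\lambda,\ S(f_t)\le\delta\lambda\big\}.$$
We claim that
$$\lambda^21_{A_\lambda}\le2\sum_tv_t(f_{t-1}-\lambda)d_tf+\delta^2\lambda^21_{\{Mf>\lambda\}}.\tag{7}$$
If $f_0>\delta\lambda$ or $Mf\le\lambda$, the left side and all the $v_t$ vanish. Otherwise, let $\rho$ be the last $t\le N$ with $\max_{s<t}f_s\le2\lambda$ and $S(f_t)\le\delta\lambda$. Summing the inequality $(a+h)_+^2\le a_+^2+2a_+h+h^2$ up to time $\rho$ shows that the right side of (7) is at least $(f_\rho-\lambda)_+^2$. On $A_\lambda$ we have $f_\rho>2\lambda$, so (7) follows.

Multiply (7) by $g$ and take expectations. The first term on the right contributes
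$$2\mathbb E\sum_tv_t(f_{t-1}-\lambda)d_tf\,d_tg\le\mathbb E\sum_tv_t\Big[\frac{g_{t-1}(d_tf)^2}{8\delta^2}+8\delta^2\lambda^2\frac{(d_tg)^2}{g_{t-1}}\Big].$$
Since $v_t(d_tf)^2$ is predictable,
$$\mathbb E\sum_tv_tg_{t-1}(d_tf)^2=\mathbb E\Big[g\sum_tv_t(d_tf)^2\Big]\le\delta^2\lambda^2\mathbb E[g1_{\{Mf>\lambda\}}].$$
As $\frac18+\delta^2\le\frac14$, we obtain
$$\mathbb E[g1_{A_\lambda}]\le\tfrac14\mathbb E[g1_{\{Mf>\lambda\}}]+8\delta^2\,\mathbb E\sum_t1_{\{f_{t-1}>\lambda\}}\frac{(d_tg)^2}{g_{t-1}}.$$
Integration over $\lambda>0$ gives
$$\tfrac12\mathbb E[gMf]\le\delta^{-1}\mathbb E[gSf]+\tfrac14\mathbb E[gMf]+8\delta^2G.$$
By (6), this proves (5). ∎

Let $\gamma$ be the least constant that bounds $S$ on both $L^u(\Omega_N;E)$ and $L^{u'}(\Omega_N;E')$ for all $N$. Define $\mathfrak m$ in the same way for $M$. Both constants are unchanged when $(E,u)$ is replaced by $(E',u')$.

**Proposition 3.** *For every UMD Banach function space $E$, symmetric or not,*
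$$1\le\gamma\le C\beta_{u,E},\qquad\mathfrak m\le C\gamma\log^{1/2}(e\gamma).$$

*Proof.* Constant functions show that $\gamma\ge1$. Khintchine's inequality gives, pointwise,
$$Sf\le C\operatorname{Ave}_\varepsilon\Big|\varepsilon_0f_0+\sum_t\varepsilon_td_tf\Big|.$$
By (A), this implies $\gamma\le C\beta_{u,E}$.

Let $\mathfrak m_N\in[1,N+1]$ be the analogue of $\mathfrak m$ for fixed $N$. Take $f,g\ge0$ in the unit balls of $L^u(E)$ and $L^{u'}(E')$. Apply Lemma 2 at each point of $\Sigma$ with $K=e\mathfrak m_N$, and integrate:
$$\int_\Sigma\mathbb E[gMf]\le4\gamma/\delta+C\delta^2\mathfrak m_N\log(e\mathfrak m_N).$$
The same bound holds for $\int_\Sigma\mathbb E[fMg]$. By duality it holds for $\mathfrak m_N$.

Choosing $\delta=c\log^{-1/2}(e\mathfrak m_N)$ with $c$ small gives $\mathfrak m_N\le C\gamma\log^{1/2}(e\mathfrak m_N)$. Since $\log(e\mathfrak m_N)\le\mathfrak m_N$, this first yields $\mathfrak m_N\le C\gamma^2$. Substituting that into the logarithm finishes the proof. ∎

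## 4. An estimate in $L^q(\mathcal M)$

In this section $q\ge2$ is an even integer, $T$ is a test operator, and $y:\Omega\to L^q(\mathcal M)$ has self-adjoint values.

**Lemma 4.** *There is an absolute $c_0>0$ with the following property. If $h\in L^q(\mathcal M)$ is self-adjoint, $\|h\|_q\le1$, and $\|y\|_q\le c_0/q$ pointwise, then*
$$\mathbb E\|h+Ty\|_q^q\le2.$$

The triangle inequality and (3) would give only $(1+C_0c_0)^q$.

*Proof.* Put $z=Ty$ and expand $\tau((h+z)^q)$ into words. The word without $z$ contributes at most $1$. Words with one $z$ have expectation zero. By cyclicity of the trace, the words with $k\ge2$ letters $z$ have total trace
$$\frac qk\sum_{\substack{n_1+\dots+n_k=q\\n_i\ge1}}\tau(h^{n_1-1}z\,h^{n_2-1}z\cdots h^{n_k-1}z).$$
Fix $(n_i)$, set $n_{k+1}=n_1$, and put
$$r_i=\frac{2q}{n_i+n_{i+1}},\qquad y^{(i)}=|h|^{(n_i-1)/2}\,y\,|h|^{(n_{i+1}-1)/2},$$
where $|h|^0=1$. Then $r_i\ge2$ and $\sum_i1/r_i=1$. Hölder's inequality gives $\|y^{(i)}\|_{r_i}\le c_0/q$ pointwise.

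The operator $T$ commutes with multiplication by constant operators. So the trace above is the trace of the product of the $Ty^{(i)}$, separated by powers of $\operatorname{sgn}h$. By Hölder's inequality and (3), its expectation has modulus at most
$$\prod_{i=1}^k\frac{C_0r_ic_0}q=(2C_0c_0)^k\prod_{i=1}^k\frac1{n_i+n_{i+1}}.$$

By cyclic symmetry, the sum of the last product over all $(n_i)$ is at most $k$ times its sum over those with $n_k\ge q/k$. For these, the two factors containing $n_k$ are each at most $k/q$. Also, $n_k$ is determined by the other indices.

The matrix $A=(1/(i+j))_{i,j=1}^q$ has norm at most $\pi$, by Hilbert's inequality. With $\mathbf1=(1,\dots,1)\in\mathbb R^q$, it follows that
$$\frac qk\sum_{(n_i)}\prod_{i=1}^k\frac1{n_i+n_{i+1}}\le\frac{k^2}q\langle A^{k-2}\mathbf1,\mathbf1\rangle\le k^2\pi^{k-2}.$$
Choose $c_0$ so that $\sum_{k\ge2}k^2\pi^{k-2}(2C_0c_0)^k\le1$. ∎

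We need the following consequence. For any self-adjoint $h\in L^q(\mathcal M)$ and $\theta>0$, if $\|y\|_q\le c_0\theta$ pointwise, then
$$\mathbb P\Big(\max_t\|h+(Ty)_t\|_q>\max(\|h\|_q,q\theta)+4\theta\Big)\le\tfrac14.\tag{8}$$
To see this, split $h=h'+h''$ into nonnegative multiples of $h$ with $\|h'\|_q\le q\theta$ and $\|h''\|_q=(\|h\|_q-q\theta)_+$. Lemma 4, rescaled, and Doob's inequality give
$$\mathbb P\Big(\max_t\|h'+(Ty)_t\|_q>(q+4)\theta\Big)\le2(1+4/q)^{-q}\le\tfrac29.$$
Adding $\|h''\|_q$ proves (8).

**Proposition 5.** *If $\|y\|_q\le b$ pointwise and $a\ge0$ is scalar, then*
$$\mathbb E\big[a\|Ty\|_q\big]\le C\big(q\,\mathbb E[aMb]+\Pi(a,b)\big).$$

*Proof.* We follow Lacey's stopping-time scheme [La], with (8) in place of the weak $(1,1)$ inequality. Assume $b>0$, and put $z=Ty$ and $b_{-1}=b_0$. By (1), both kinds of test operator satisfy
$$\|d_tz\|_q\le2b_{t-2}.\tag{9}$$
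Let $C_1=16/c_0$ and $\sigma_0=0$. If $\sigma_k=s<\infty$, let $\sigma_{k+1}$ be the first $t>s$ such that
$$b_t>4b_s\quad\text{or}\quad\|z_t\|_q>\max(\|z_s\|_q,C_1qb_s)+4C_1b_s+2b_{s-1}.$$

We check that this sequence is sparse. Let $Q\subset\{\sigma_k=s\}$ be an atom of $\mathcal F_s$, with $s<N$. On $Q\cong\Omega_{N-s}$ we have, for $t>s$,
$$z_t=z_s+\eta\,d_{s+1}z+(T_Qy)_t.$$
Here $T_Q$ is a test operator on $Q$, with $\eta=0$ for martingale transforms and $\eta=1$ for $U$.

Let $\rho$ be the first $t>s$ with $b_t>4b_s$. Then $\mathbb P(\rho<\infty\mid Q)\le1/4$. By (1), the function $\tilde y=y_{(\rho+1)\wedge N}$ satisfies $\|\tilde y\|_q\le16b_s$.

We have $d_t\tilde y=1_{\{\rho\ge t-1\}}d_ty$, and on $Q$ this indicator depends only on the first $t-2$ coordinates. Thus $(T_Q\tilde y)_t=(T_Qy)_t$ for all $t$ on $\{\rho=\infty\}$. Apply (8) on $Q$ to $\tilde y$, with $h=z_s$ and $\theta=C_1b_s$, and use (9) for $d_{s+1}z$. This gives
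$$\mathbb P(\sigma_{k+1}<\infty\mid Q)\le\tfrac14+\tfrac14.$$

The definition of $\sigma_{k+1}$, together with (9) for the last step, gives
$$\|z_{\sigma_{k+1}\wedge N}\|_q\le\max(\|z_{\sigma_k}\|_q,C_1qMb)+C(b_{\sigma_k}+b_{\sigma_k-1}).$$
Now $z_0=0$, and $b_{\sigma_k-1}\le4b_{\sigma_{k-1}}$ for $k\ge1$. Induction on $k$ therefore yields
$$\|Ty\|_q\le C_1q\,Mb+C\sum_kb_{\sigma_k}.$$
Multiply by $a$ and apply (2). ∎

Combining Proposition 5 with (4) for $K=e^\Lambda$, we obtain, for $0\le\Lambda\le q$,
$$\mathbb E\big[a\|Ty\|_q\big]\le C\Big(q\,\mathbb E[aMb]+\Lambda\,\mathbb E[bMa]+e^{-\Lambda}\mathbb E[Ma\,Mb]\Big).\tag{10}$$

## 5. Decay across scales

From now on $E$ is symmetric and UMD. Let $\mathcal I$ be the set of integers $i$ with $2^i\le|\Sigma|$, subject to $i\ge0$ in the discrete case. Put $J_i=[2^{i-1},2^i)$, except that $J_0=[0,1)$ in the discrete case. Thus $2^{i-1}\le|J_i|\le2^i$.

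Consider families $a=(a^i)_{i\in\mathcal I}$ and $b=(b^i)_{i\in\mathcal I}$ of nonnegative functions on $\Omega$, with finitely many nonzero members. Members with indices outside $\mathcal I$ are taken to be zero. Define
$$\|b\|=\Big\|\sum_ib^i1_{J_i}\Big\|_{L^u(E)},\qquad\|a\|'=\Big\|\sum_ia^i1_{J_i}\Big\|_{L^{u'}(E')},\qquad\langle a,b\rangle=\sum_i|J_i|\,\mathbb E[a^ib^i].$$
By (B), $\|b\|=\sup\{\langle a,b\rangle:\|a\|'\le1\}$.

For $m\ge0$, put $(V_mb)^i=Mb^{i+m}$ for $i\in\mathcal I$. Let $\kappa_m$ be the least constant in $\|V_mb\|\le\kappa_m\|b\|$. Symmetry of $E$ and $|J_i|\le|J_{i+m}|$ give $\kappa_m\le\mathfrak m$. Since $V_{2m}b\le V_mV_mb$, we also have
$$\kappa_{2m}\le\kappa_m^2.\tag{11}$$

**Lemma 6.** *For even $m\ge2$,*
$$\kappa_m\le8\gamma/m+8\cdot2^{-m/2}\mathfrak m^2.$$

*Proof.* Put $n=m/2$ and $R=2^{n-1}$. In Steps 1 and 2, $a$ and $b$ are single nonnegative functions.

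*Step 1: linearization.* Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first $t>\sigma_k$ with $b_t>2b_{\sigma_k}$. Let $D$ be the last $k$ with $\sigma_k<\infty$. Then
$$Mb\le2b_{\sigma_D},\qquad\sum_kb_{\sigma_k}\le2Mb.$$
Put $\alpha_k=\mathbb E_{\sigma_k}[a1_{\{D=k\}}]$ for $0\le k\le D$, and $\alpha_k=0$ otherwise. For every scalar $\phi$ we have $\sum_k\mathbb E[\alpha_k\phi]=\mathbb E[a\phi_{\sigma_D}]$.

On $\{D\ge k\}$,
$$R\,\mathbb E_{\sigma_k}[b1_{\{D\ge k+R\}}]\le\sum_{j\ge k}\mathbb E_{\sigma_k}[b1_{\{D\ge j\}}]=\mathbb E_{\sigma_k}\sum_{j=k}^Db_{\sigma_j}\le2\mathbb E_{\sigma_k}Mb.$$
Using the identity above with $\phi=b$ and with $\phi=Mb$, we get
$$\mathbb E[aMb]\le2\sum_k\mathbb E[\alpha_kb]\le2\mathbb E\Big[b\sum_{D-R<k\le D}\alpha_k\Big]+\frac4R\mathbb E[a\,MMb].\tag{12}$$

*Step 2: auxiliary signs.* Adjoin independent uniform blocks $\xi_0,\dots,\xi_N\in\{-1,1\}^n$. Order the coordinates as
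$$\xi_0,\ \omega_1,\ \xi_1,\ \dots,\ \omega_N,\ \xi_N,$$
revealing one sign at a time. This gives a larger dyadic space $\tilde\Omega$, which does not depend on $a$ or $b$. For $r\in\mathbb Z/R\mathbb Z$ and $\zeta\in\{-1,1\}^n$, define
$$f^{r,\zeta}=\sum_{t=0}^Na\,1_{\{D\equiv r,\ \sigma_D=t\}}1_{\{\xi_t=\zeta\}}.$$
At every point, one of these $R2^n=2^{m-1}$ functions equals $a$ and the others vanish.

Fix a point of $\tilde\Omega$ and $0\le k\le D$. Let $t=\sigma_k$ and $r\equiv k$. By independence, revealing the $j$-th sign of $\xi_t$ changes the conditional expectation of only the $t$-th summand. If $\zeta$ and $\xi_t$ first differ at place $j$, this change has modulus
$$2^{-(n-j+1)}\,\mathbb E_t[a1_{\{D\equiv r,\ \sigma_D=t\}}]=2^{-(n-j+1)}\alpha_k.$$
There are $2^{n-j}$ such $\zeta$. Summing over $j$ gives $\sum_\zeta Sf^{r,\zeta}\ge n\alpha_k/2$, where $S$ is taken on $\tilde\Omega$.

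The integers in $(D-R,D]$ have distinct residues modulo $R$. So (12) implies
$$\mathbb E[aMb]\le\frac4n\sum_{r,\zeta}\mathbb E[b\,Sf^{r,\zeta}]+\frac4R\mathbb E[a\,MMb].\tag{13}$$

*Step 3: use of symmetry.* Take families with $\|a\|',\|b\|\le1$. Whenever $i,i+m\in\mathcal I$, apply (13) to the pair $(a^i,b^{i+m})$, obtaining functions $f^{i,r,\zeta}$.

Since $|J_{i+m}|\ge2^{m-1}|J_i|$, there are $2^{m-1}$ disjoint sets $J^{i,r,\zeta}\subset J_{i+m}$, each of measure $|J_i|$. Put
$$F=\sum_{i,r,\zeta}f^{i,r,\zeta}1_{J^{i,r,\zeta}}.$$
At every point of $\tilde\Omega$, the function $F$ is equimeasurable with a restriction of $\sum_ia^i1_{J_i}$. Hence $\|F\|_{L^{u'}(E')}\le1$. Multiply (13) by $|J_i|$ and sum:
$$\langle a,V_mb\rangle\le\frac4n\,\mathbb E\int_\Sigma SF\cdot\sum_jb^j1_{J_j}+\frac4R\langle a,V_mV_0b\rangle\le\frac{4\gamma}n+\frac{4\mathfrak m^2}R.\qquad∎$$

By Proposition 3, we can fix an even integer $\Lambda$ with $2\le\Lambda\le C\log(e\gamma)$ such that
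$$e^{-\Lambda}\mathfrak m\le1,\qquad m2^{-m/2}\mathfrak m^2\le1\quad\text{for all }m\ge\Lambda.$$
Put $m_0=0$ and $m_l=2^{l-1}\Lambda$ for $l\ge1$.

Lemma 6 gives $m_l\kappa_{m_l}\le16\gamma$ for $l\ge1$. At most $C\log(e\gamma)$ indices have $m_l<64\gamma$. For the others, $\kappa_{m_l}\le1/4$, so (11) gives $m_{l+1}\kappa_{m_{l+1}}\le\frac12m_l\kappa_{m_l}$. Consequently
$$\sum_{l\ge0}m_{l+1}\kappa_{m_l}\le\Lambda\mathfrak m+C\gamma\log(e\gamma)\le C\gamma\log^{3/2}(e\gamma).\tag{14}$$

## 6. Proof of Theorem 1

Let $T$ be a test operator. Let $x,y$ be functions on $\Omega$ with simple self-adjoint values, such that
$$\|x\|_{L^{u'}(E'(\mathcal M))}\le1,\qquad\|y\|_{L^u(E(\mathcal M))}\le1.$$
By (B), splitting into real and imaginary parts, and the bound $\gamma\le C\beta_{u,E}$, it suffices to prove
$$|\mathbb E\tau(x\,Ty)|\le C\gamma\log^{3/2}(e\gamma).\tag{15}$$

**Spectral layers.** Write $\lambda_i(y)=\lim_{s\uparrow2^i}\mu_s(y)$. Since $\Omega$ is finite and the values are simple, there is $i_0\in\mathcal I$ with $\lambda_{i_0}(x)=\|x\|_\infty$ and $\lambda_{i_0}(y)=\|y\|_\infty$ everywhere. In the discrete case take $i_0=0$.

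Set $a^i=\lambda_i(x)$ and $b^i=\lambda_i(y)$ for $i\ge i_0$, and $a^i=b^i=0$ for $i<i_0$. These functions vanish for large $i$, and whenever $2^i>|\Sigma|$. Since $\sum_ib^i1_{J_i}\le\mu(y)$, we have $\|b\|\le1$. Likewise $\|a\|'\le1$.

As in [HS], define, for $j\ge i_0$,
$$y^j=\operatorname{sgn}(y)\big[\min(|y|,b^j)-\min(|y|,b^{j+1})\big].$$
Define $x^j$ in the same way, using $a$. Then $y=\sum_jy^j$ and $x=\sum_jx^j$ are finite sums.

For $j<k$, the operator $y^j+\dots+y^{k-1}$ has operator norm at most $b^j-b^k$. It is supported by $1_{(b^k,\infty)}(|y|)$, whose trace is at most $2^k$. Hence
$$\|y^j+\dots+y^{k-1}\|_p\le2^{k/p}(b^j-b^k)\qquad(p\ge1),\tag{16}$$
and similarly for $x$.

Since $T$ is symmetric or antisymmetric,
$$\mathbb E\tau(x\,Ty)=\sum_i\mathbb E\tau\Big(x^i\,T\sum_{j\ge i}y^j\Big)\pm\sum_j\mathbb E\tau\Big(y^j\,T\sum_{i>j}x^i\Big).\tag{17}$$

**The first sum.** For $i\in\mathcal I$ with $i\ge i_0$, and for $l\ge0$, put
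$$y^{i,l}=\sum_{i+m_l\le j<i+m_{l+1}}y^j,\qquad\Delta^{i,l}=b^{i+m_l}-b^{i+m_{l+1}}.$$
Then $0\le\Delta^{i,l}\le b^{i+m_l}$ and $\sum_l\Delta^{i,l}=b^i$.

For this block take $q=m_{l+1}$, which is even and at least $\Lambda$. By (16),
$$\|y^{i,l}\|_q\le2\cdot2^{i/q}\Delta^{i,l},\qquad\|x^i\|_{q'}\le2\cdot2^{i/q'}a^i.$$
Hölder's inequality and (10) give
$$|\mathbb E\tau(x^i\,Ty^{i,l})|\le C|J_i|\Big(m_{l+1}\mathbb E[a^iMb^{i+m_l}]+\Lambda\,\mathbb E[\Delta^{i,l}Ma^i]+e^{-\Lambda}\mathbb E[Ma^i\,Mb^{i+m_l}]\Big).$$

Sum over $i$ and $l$. The middle term telescopes in $l$. The family $Ma=(Ma^i)_i$ satisfies $\|Ma\|'\le\mathfrak m$. So the first sum in (17) has modulus at most
$$C\Big(\sum_lm_{l+1}\kappa_{m_l}+\Lambda\mathfrak m+e^{-\Lambda}\mathfrak m\sum_l\kappa_{m_l}\Big)\le C\gamma\log^{3/2}(e\gamma),$$
by (14) and $e^{-\Lambda}\mathfrak m\le1$.

**The second sum.** Interchange $(E,u,y)$ and $(E',u',x)$. This leaves $\gamma$, $\mathfrak m$ and $\Lambda$ unchanged, and §5 applies equally to $(E',u')$. The only difference is that the block $l=0$ lacks its first layer, which can only improve the bound from (16). The same estimate follows.

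This proves (15), and with it Theorem 1. ∎
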